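# Approximating Large Unitaries within a Factor of $1+o(1)$ of the Optimal Clifford+T Gate Count

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that every $n$-qubit unitary can be approximated to error $\varepsilon$, without ancillas, by $(1+o(1))\,4^n(\lg(1/\varepsilon)+O(1))/\lg n$ Hadamard, $T$, and CNOT gates. Counting gives a lower bound of the same form. Hence the worst-case gate count is $\Theta(4^n\lg(1/\varepsilon)/\lg n)$ for every $\varepsilon\le 1/4$, and its leading constant is exactly $1$ whenever $\varepsilon\to0$. At constant error, this saves a factor of $n\lg n$ over the previous ancilla-free upper bound. For state preparation the corresponding constant is $2$, so the textbook lower bound of Nielsen and Chuang is tight. We also prove that the worst-case ancilla-free $T$-count is $\Theta(4^n\lg(1/\varepsilon)/n)$.

## 1 Introduction

Universality is one of the founding facts of quantum computing: a fixed finite set of gates can approximate every unitary. The standard choice is the Clifford+T set $\{H,T,\mathrm{CNOT}\}$, which is used throughout fault tolerance, compilation, and complexity theory.

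The basic quantitative question is how many gates the worst unitary needs. For Boolean circuits, Lupanov [11] answered the analogous question in 1958 by matching Shannon's counting bound, including its constant. For quantum circuits on $n$ qubits, Nielsen and Chuang [15, Section 4.5.4] showed by counting that some states need $\Omega(2^n\lg(1/\varepsilon)/\lg n)$ gates. The same argument gives $\Omega(4^n\lg(1/\varepsilon)/\lg n)$ for unitaries. Known constructions reach these bounds only up to a polynomial factor in $n$.

Two questions follow. Is the counting bound the truth? If so, with what leading constant?

### 1.1 Our Results

We answer both questions. Write $L=\lg(1/\varepsilon)$. Let $q$ be the total number of qubits, so that $q=n$ is the ancilla-free case. Let $p=4^n$ for unitaries and $p=2\cdot2^n$ for states.

**Theorem 1 (Gate count).** *There is an absolute constant $c$ such that, for $n\le q\le2^{n/20}$ and $0<\varepsilon\le1/4$, the worst-case number $G$ of Clifford+T gates needed to approximate an $n$-qubit unitary or state to error $\varepsilon$ satisfies*
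$$(1-o(1))\,\frac{p\,(L-\lg3)}{\lg q}\;\le\;G\;\le\;(1+o(1))\,\frac{p\,(L+c)}{\lg q}.$$

**Theorem 2 ($T$-count).** *In the same range, the worst-case number of $T$ gates is $\Theta(pL/q)$.*

All asymptotics are for $n\to\infty$ and are uniform in $q$ and $\varepsilon$. The bounds of Theorem 1 have ratio $1+o(1)$ whenever $\varepsilon\to0$, however slowly or quickly. Its lower bound holds for every finite set of one- and two-qubit gates. The two theorems use different circuits.

| Task | Counting bound | Previous upper bound | This paper |
|---|---|---|---|
| Unitary, all gates | $\Omega(4^nL/\lg n)$ | $O(4^n(n+L))$ | $(1+o(1))\,4^n(L+O(1))/\lg n$ |
| State, all gates | $\Omega(2^nL/\lg n)$ | $O(2^n(n+L))$ | $(2+o(1))\,2^n(L+O(1))/\lg n$ |
| Unitary, $T$ gates | $\Omega(4^nL/n)$ | $O(4^n(n+L))$ | $\Theta(4^nL/n)$ |

*Table 1: Bounds without ancillas. The previous upper bounds are the best that we know of.*

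Our outline comes from the Rubik's Cube solver of Mrzyglocki, Rokicki, Perroni-Scharf, and Demaine [14], which builds on [4]. There, many independent orbits follow one *universal sequence* of stages, and each orbit selects the stages it needs. A stage is then a Boolean matrix, which is cut into strips and executed in combinatorial rectangles. The leading constant is proportional to the number of stages. In our setting, the orbits are the values of an address register, and the state of an orbit is a one-qubit gate.

Two obstacles arise that have no counterpart on the cube. First, there is no spare workspace, so the rectangles must be built on qubits that hold unknown data. We do this while spending only one gate per column of a strip. Second, the states are continuous. Adding up rounding errors by the triangle inequality would require $L+\Theta(n)$ stages per parameter. We spread each error evenly over all directions and choose the errors one at a time, which lowers this number to $L+O(1)$.

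### 1.2 Prior Work

Every unitary is an exact product of $O(4^n)$ CNOTs and arbitrary one-qubit gates [13], and every state needs $O(2^n)$ such gates [3]. Approximating each one-qubit gate separately gives the previous bounds in Table 1. Lower bounds for approximation go back to Knill [8]. Rosenthal [17] used Lupanov's theorem to prepare states with an optimal $O(2^nL/n)$ gates when $L\le\mathrm{poly}(n)$, but his circuits have exponentially many ancillas. For classical reversible circuits, logarithmic savings without ancillas are known [22].

Much recent work counts only $T$ gates. Low, Kliuchnikov, and Schaeffer [10] gave a tradeoff with the number $\lambda$ of ancillas. At constant error it has upper bound $O(4^nn/\lambda)$ for $\lambda=O(2^{n/2})$, against the lower bound $\Omega(4^n/(n+\lambda))$; see [19]. Theorem 2 closes this gap in its range. With exponentially many ancillas, the $T$-count of states is known [5], and the exponent for unitaries has fallen to $4n/3$ [19], $5n/4$ [21], and $8n/7$ [9]. Those three bounds treat Clifford gates as free and use far more ancillas than we allow.

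We borrow several tools:

- column-by-column synthesis [7] and tree-based state preparation [6];
- synthesis up to a diagonal factor [3];
- address-dependent words of one-qubit gates [5], whose optimal length is studied in [20];
- the barrier argument of Batson, Spielman, and Srivastava [2];
- the compact formula for a product of reflections [18].

## 2 Common Definitions

Throughout, $\lg=\log_2$, $N=2^n$, and $n$ is sufficiently large. The norm of a matrix is its operator norm. We write $X$ for the NOT gate and $S=T^2$.

A circuit $V$ on $q$ qubits ***approximates*** $U$ to error $\varepsilon$ if $\|V(I\otimes|0\rangle)-e^{i\theta}U\otimes|0\rangle\|\le\varepsilon$ for some $\theta$. For states, we use Euclidean distance up to a phase. A qubit is ***borrowed*** if it may start in any state and is restored at the end. Our circuits only borrow their ancillas.

We use three published results.

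**Fact A [1, Section 7].** A NOT with $m$ controls can be built exactly from $O(m)$ Toffoli gates, and hence $O(m)$ Clifford+T gates, given one borrowed qubit. A one-qubit gate with any number of controls can be built exactly from $O(n^2)$ CNOTs and one-qubit gates, with no extra qubit. After conjugation by CNOTs and NOTs, the latter bound covers every ***two-level gate***, meaning a unitary that acts on only two basis states.

**Fact B [13]; see also [19].** Every $n$-qubit unitary is a product of $N-1$ unitaries of the form $\sum_x|x\rangle\langle x|\otimes U_x$. In each factor, the $U_x$ act on one target qubit and $x$ ranges over the other $n-1$ qubits.

**Fact C [16, Example (2), Section 3, and Proposition 3.1].** Work in $PU(2)$, with Haar probability measure $\mu$. Let $\tau=TX$, and let $C_3$ be the order-3 group generated by the Clifford gate $SH$. Let $\Sigma_t$ be the set of words $c_0\tau c_1\cdots\tau c_t$ with all $c_i\in C_3$ and $c_1,\dots,c_{t-1}\ne I$. Averaging over $\Sigma_t$ has norm $O(t2^{-t/2})$ on functions of mean zero. Consequently, every inverse-closed set $\mathcal B$ of positive measure satisfies
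$$\mu\big(PU(2)\setminus\Sigma_t\mathcal B\big)=O\big(t^22^{-t}/\mu(\mathcal B)\big).$$

Take $\mathcal B$ to be the ball of radius $\delta/2$ about the identity. Then $\mu(\Sigma_t\mathcal B)>1/2$ for some $t=O(\lg(1/\delta))$, so every element of $PU(2)$ is a product of two elements of $\Sigma_t\mathcal B$. Thus every one-qubit gate is within $\delta$ of a Clifford+T word of length $O(\lg(1/\delta))$.

We may therefore use arbitrary one-qubit gates, which we call ***generic gates***, at a charge of $O(n+L)$ each. Our circuits contain at most $N^2$ generic gates. At the end we replace each one to error $\varepsilon/(2N^2)$, so it suffices to reach error $\varepsilon/2$ before this replacement.

Finally, choose among the $n$ qubits a target, $d$ address qubits, and any number of control qubits. A ***multiplexor*** of size $M=2^d$ applies a one-qubit gate $U_x$ to the target when the address is $x$ and the controls have prescribed values. A ***lookup*** is a multiplexor with $U_x=X^{g(x)}$ for a Boolean function $g$. It is ***even*** if $g$ has an even number of ones.

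## 3 Calculating a Leading Constant for Lookups

We begin with the discrete case. A lookup of size $M$ holds $M$ bits, and we show that each gate can account for about $\lg q$ of them. Boolean sums in this section are modulo 2.

### 3.1 Strip-Based Approach with Borrowed Qubits

**Lemma 1 (Rectangles on borrowed qubits).** *Let $g:\{0,1\}^d\to\{0,1\}$ with $d<n$. Given $d$ address qubits $x$, another qubit $b$, and at least $q/2-1$ borrowed qubits, the phase $(-1)^{b\,g(x)}$ can be applied exactly with $(1+o(1))2^d/\lg q+O(q^5)$ gates.*

*Proof.* Set
$$r=\lceil3\lg q\rceil,\qquad w=\lfloor\lg q-3\lg\lg q\rfloor,\qquad k=\lfloor q/4\rfloor.$$
If $d<r$, treat the ones of $g$ separately by Fact A, using $O(q^4)$ gates.

Otherwise, view $g$ as a matrix whose row is given by $r$ address bits and whose column is given by the rest. Cut the rows into $P=\lceil2^r/w\rceil$ strips of width $w$. Cut the columns into $Q=\lceil2^{d-r}/k\rceil$ groups of size $k$. Pad with zeros as needed.

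For strip $i$, define a Boolean vector $u_i(x)$ indexed by the patterns $\sigma\in\{0,1\}^w$. Its entry at $\sigma$ is $\sigma_a$ if $x$ lies in row $a$ of the strip, and is $0$ if $x$ lies outside the strip. For group $j$, let $v_j(x,b)\in\{0,1\}^k$ have entry $b$ at the column of $x$, if that column is in the group, and zeros elsewhere. Let $A_{ij}$ be the $2^w\times k$ matrix with a single $1$ in each column, placed at the pattern that this column of $g$ shows in strip $i$. Columns with the same pattern form a combinatorial rectangle, and
$$b\,g(x)=\sum_{i=1}^P\sum_{j=1}^Q u_i^{\mathsf T}A_{ij}v_j.$$

Add a strip $0$ and a group $0$ with $u_0=0$ and $v_0=0$. For $i,j\ge1$, set $A_{0j}=\sum_{i\ge1}A_{ij}$ and $A_{i0}=\sum_{j\ge1}A_{ij}$. Set $A_{00}=\sum_{i,j\ge1}A_{ij}$. Every row and every column of the array $(A_{ij})$ now sums to zero.

Borrow a register of $2^w$ qubits and a register of $k$ qubits, with unknown contents $\alpha$ and $\beta$. For each $j=0,\dots,Q$, do the following.

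1. Add $v_j$ to the second register.
2. For each $i=0,\dots,P$, add $u_i$ to the first register, apply a controlled-$Z$ between the registers for each $1$ of $A_{ij}$, and remove $u_i$.
3. Remove $v_j$.

Both registers are restored. Because the row and column sums vanish, the exponent of the resulting phase is
$$\sum_{i=0}^P\sum_{j=0}^Q(\alpha+u_i)^{\mathsf T}A_{ij}(\beta+v_j)=b\,g(x).$$

Each batch of controlled-$Z$ gates is a batch of CNOTs conjugated by Hadamards on the first register. The batches with $i,j\ge1$ use $PQk$ CNOTs, and the others use at most $(P+Q+1)q^2$. For each pair $(i,j)$, the Hadamards and the additions of $u_i$ cost $O(2^wwr)=O(k/\lg q)$ by Fact A. The additions of $v_j$ cost $O(Qkn)$ in total. Since $q^3/\lg q\le P=O(q^3)$, the sum is
$$(1+o(1))PQk+O(q^5)=(1+o(1))\,2^d/w+O(q^5).\qquad\square$$

### 3.2 Borrowing the Address Itself

When $q=n$, every qubit may already take part in the lookup. We then borrow part of the address.

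**Lemma 2 (Lookup leading constant).** *An even lookup of size $M$ can be built exactly with $(1+o(1))M/\lg q+O(N^{3/4})$ gates.*

*Proof.* Conjugate the target by $H$ and suitable controls by $X$. The task becomes the phase $(-1)^{m\,g(x)}$, where $m$ is the product of the target and control bits. Because $g$ has an even number of ones, each monomial of $g$ over $\mathbb F_2$ omits an address qubit. Borrowing that qubit, we can apply the phase of any single monomial with $O(n)$ gates.

Let $\kappa=\lceil n/2\rceil$. If $d\le\kappa$, apply the monomials one by one. Otherwise split $x=(z,y)$, where $z$ has $\kappa$ bits, and expand
$$g(x)=\sum_{J\subseteq[\kappa]}z^Jg_J(y),\qquad z^J=\prod_{i\in J}z_i.$$
Apply the term $J=[\kappa]$ one monomial at a time, at cost $O(n\sqrt N)$.

For each other $J$, choose $i(J)\in[\kappa]\setminus J$. Add $mz^J$ to qubit $z_{i(J)}$, borrowing a qubit of $y$. Apply Lemma 1 to $g_J$ with this qubit as $b$, borrowing the rest of $z$ and the ancillas. There are $\kappa-1+q-n\ge q/2-1$ such qubits. Then undo the addition. These steps contribute the exponent $(z_{i(J)}+mz^J)g_J(y)$.

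For each $i$, one more use of Lemma 1, with $b=z_i$ and the function $\sum_{J:\,i(J)=i}g_J$, cancels the unwanted terms. In all we use Lemma 1 at most $2^\kappa+\kappa$ times, on tables of size $M/2^\kappa$. Finally, $2^\kappa q^5=O(N^{3/4})$. $\square$

Define the ***table size*** of a circuit to be the sum of the sizes of its even lookups. Its ***overhead*** is $O(N^{3/4})$ per lookup, plus the cost of all gates outside the lookups, with generic gates charged as in Section 2. By Lemma 2,
$$\text{gate count}\le(1+o(1))\,\frac{\text{table size}}{\lg q}+\text{overhead}.\tag{1}$$

## 4 Unitary Algorithm & Mathematical Analysis

By (1), the upper bound of Theorem 1 follows from a circuit of error at most $\varepsilon/2$ with
$$\text{table size}\le(1+o(1))\,p\,(L+O(1)),\qquad\text{overhead}=o(pL/q).\tag{2}$$
We first relate table size to the number of stages of a universal sequence. We then prove (2) for $L>n^2$, where errors can simply be added, and afterward for $L\le n^2$.

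### 4.1 Building multiplexors from universal sequences

A ***universal sequence*** with $B$ stages is a list of one-qubit gates $V_0,\dots,V_B$. A ***selection*** $f\in\{0,1\}^B$ produces the gate
$$V(f)=V_0X^{f_1}V_1X^{f_2}\cdots X^{f_B}V_B.$$

**Lemma 3 (Universal-sequence table size).** *Assign a selection $f(x)$ to each of $M$ addresses. There is a circuit of table size $BM$ that applies $V(f(x))$ when the controls hold, and $V(0)$ otherwise. It consists of $B$ even lookups, one copy of each $V_t$, and $O(n^2)$ CNOTs and generic gates.*

*Proof.* Change the selection at one address so that the selections sum to zero modulo 2. Stage $t$ is then the even lookup of $x\mapsto f_t(x)$. Interleave these lookups with the gates $V_t$ on the target. Correct the changed address with one controlled gate from Fact A. $\square$

Let $R(\theta)=\mathrm{diag}(e^{i\theta},e^{-i\theta})$. A ***$B$-bit angle*** is an integer multiple of $2\pi/2^B$.

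**Lemma 4 (Rotations).** *A universal sequence with $B+1$ stages and $V(0)=I$ produces $R(\theta)$ for every $B$-bit angle $\theta$. The same holds for real rotations through $B$-bit angles.*

*Proof.* Write $\theta=2\pi\sum_{t=1}^B\sigma_t2^{-t}$ modulo $2\pi$, with $\sigma_t\in\{0,1\}$. Since $XR(\phi)X=R(-\phi)$,
$$R(\theta)=R\big(\pi(1-2^{-B})\big)\prod_{t=1}^BX^{\sigma_t}R(-\pi2^{-t})X^{\sigma_t}.$$
Neighboring powers of $X$ merge, which leaves $B+1$ stages. Real rotations are conjugate to the $R(\theta)$ by one fixed gate. $\square$

### 4.2 Upper bound for very small errors

Lemma 4 uses about $B$ generic gates, which becomes too expensive when $L$ is huge. In that range we use a sequence made almost entirely of Clifford+T gates.

**Lemma 5 (Multiplexors up to a diagonal).** *Let $0<\delta\le1/2$. For any family of at most $N$ one-qubit gates $U_x$, there is a universal sequence with $2\lg(1/\delta)+O(n+\lg\lg(1/\delta))$ stages such that each $U_x$ is within $\delta$ of $V(f(x))D_x$, for some selection $f(x)$ and diagonal unitary $D_x$. Every $V_t$ except $V_0$ is a Clifford+T word of bounded length.*

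*Proof.* We ignore phases, since $D_x$ can absorb them. Let $\mathcal B$ consist of the gates whose off-diagonal entries have modulus at most $\delta/2$. This set has measure $\delta^2/4$, and each of its elements is within $\delta$ of a diagonal unitary.

By Fact C, the complement of $\Sigma_t\mathcal B$ has measure less than $1/N$ for some $t=2\lg(1/\delta)+O(n+\lg\lg(1/\delta))$. A union bound over a Haar-random gate $W$ then gives one $W$ with $U_x\in W\Sigma_t\mathcal B$ for every $x$. We put $W$ into $V_0$.

It remains to produce all of $\Sigma_t$ with $t+O(1)$ stages. The calculation is a variant of the Matsumoto–Amano normal form [12]. Let $\mathcal C$ be the Clifford group, $\mathcal P$ the Pauli group, and $\mathcal D=\langle S,X\rangle$. Their orders are $24$, $4$, and $8$. The gate $T$ normalizes $\mathcal D$, and $\mathcal C\setminus\mathcal D=\mathcal DH\mathcal D$. Each interior letter $c_i$ has order 3, so $Xc_i\notin\mathcal D$. Therefore
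$$\Sigma_t\subseteq\mathcal C\,(\mathcal DTH)^t\,\mathcal C.$$
The subgroup $T\mathcal PT^{-1}=\{I,Z,SX,S^{-1}X\}$ has index 2 in $\mathcal D$ and does not contain $X$. Hence
$$\mathcal DTH=\{I,X\}\,T\mathcal PH\subseteq\{I,X\}\,TH\,\mathcal D.$$
Applying this inclusion from left to right gives $\Sigma_t\subseteq\mathcal C\,(\{I,X\}TH)^t\,\mathcal C$. The middle part has $t$ stages.

For the two Clifford factors, note that $TX^fT^{-1}X^f=S^f$. Thus two stages apply $S$ selectively, and two stages likewise apply $HSH$ selectively. These gates generate the finite group $\mathcal C$, so $O(1)$ stages suffice. $\square$

**Lemma 6 (High precision).** *The bounds (2) hold when $L>n^2$.*

*Proof.* Take $\delta=\varepsilon/(2N)$, so that Lemma 5 uses $(2+o(1))L$ stages.

For a unitary, write $U=U_1\cdots U_{N-1}$ by Fact B. Lemmas 3 and 5 give a circuit $\widetilde U_1$ and a diagonal unitary $D_1$ with $\|U_1-\widetilde U_1D_1\|\le\delta$. The product $D_1U_2$ is again a multiplexor, so we can continue. We build the last diagonal factor from $N$ two-level gates. The error is at most $N\delta=\varepsilon/2$. The table size is $(N-1)(N/2)(2+o(1))L$, and the overhead is $O(N^{7/4}L)$.

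For a state, write $\psi=U_1(\psi'\otimes|0\rangle)$ with $U_1$ a multiplexor, and replace $U_1$ by $\widetilde U_1D_1$. The vector $D_1(\psi'\otimes|0\rangle)$ has the form $\psi''\otimes|0\rangle$, so we recurse on $\psi''$. The $n$ multiplexors have total size $N-1$. The error is at most $n\delta$, the table size is $(2+o(1))NL$, and the overhead is $O(nN^{3/4}L)$.

Both overheads are $o(pL/q)$ because $q\le N^{1/20}$. $\square$

### 4.3 Solving a single column with evenly spread error

In this subsection and the next, assume $L\le n^2$. Let $s=2^{\lceil7n/8\rceil}$. A ***block*** is a set of $s$ basis states that share their leading $n-\lg s$ bits. All random circuits below have finitely many outcomes, and their cost bounds hold for every outcome. For a complex random variable $A$, we write $\operatorname{Var}A=\mathbb E|A-\mathbb EA|^2$.

**Lemma 7 (One block).** *Let $\psi$ be a unit vector supported on a block, and let $B\ge2$ be an integer. There is a random circuit, acting as the identity outside the block, that maps the block's first basis state to a vector $\varphi$ with*
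$$\mathbb E\varphi=\gamma\psi\ \text{ for some }\gamma\in[\tfrac12,1],\qquad\operatorname{Var}\langle\chi,\varphi\rangle\le\frac{60\cdot4^{-B}}{s}\|\chi\|^2\ \text{ for every }\chi\in\mathbb C^s.$$
*Its table size is at most $2sB+10s$, and it uses $\mathrm{poly}(n,B)$ lookups and other gates.*

*Proof.* Let $D$ be a diagonal matrix of independent uniform signs on the block, and let $F=H^{\otimes\lg s}D$. We prepare an approximation $\varphi'$ of $\psi'=F\psi$ and output $\varphi=F^{-1}\varphi'$. Put $\chi'=F\chi$, and fix $D$ for now.

*Rounding.* Place the $s$ basis states at the leaves of a complete binary tree, with leaves at height $0$. Write $\psi'_v$ and $\chi'_v$ for the restrictions to the leaves below $v$. At a leaf $v$, let $\theta_v$ be the phase of $\psi'_v$. At an internal node with children $v0$ and $v1$, choose $\theta_v$ so that
$$(\|\psi'_{v0}\|,\|\psi'_{v1}\|)=\|\psi'_v\|\,(\cos\theta_v,\sin\theta_v).$$

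The convex hull of the $2^b$-th roots of unity contains the disk of radius $\cos(\pi/2^b)$. So at each node $v$ of height $\ell$ we can independently choose a random $(B+\ell)$-bit angle $\tilde\theta_v$ with
$$\mathbb Ee^{i\tilde\theta_v}=\gamma_\ell e^{i\theta_v},\qquad\gamma_\ell=\cos(\pi/2^{B+\ell}).$$
The variance of $e^{i\tilde\theta_v}$ is $\nu_\ell=1-\gamma_\ell^2\le\pi^24^{-B-\ell}$.

Define unit vectors $\varphi_v=e^{i\tilde\theta_v}|v\rangle$ at the leaves and $\varphi_v=\cos\tilde\theta_v\,\varphi_{v0}+\sin\tilde\theta_v\,\varphi_{v1}$ elsewhere. Let $\varphi'$ be the vector at the root. By independence, $\mathbb E\varphi'=\gamma\psi'$, where
$$\gamma=\prod_\ell\gamma_\ell\ge1-\tfrac{2\pi^2}{3}4^{-B}\ge\tfrac12.$$

*Variance.* Let $A_v=\langle\chi',\varphi_v\rangle$. At a leaf, $\operatorname{Var}A_v=\nu_0\|\chi'_v\|^2$. At a node of height $\ell\ge1$, write $(a_0,a_1)=(\cos\theta_v,\sin\theta_v)$, and let $(\tilde a_0,\tilde a_1)$ be the rounded pair. Then $\operatorname{Var}\tilde a_0+\operatorname{Var}\tilde a_1=\nu_\ell$ and $\mathbb E\tilde a_i^2\le a_i^2+\nu_\ell$. Conditioning on $\tilde\theta_v$ and using Cauchy–Schwarz gives
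$$\begin{aligned}
\operatorname{Var}A_v&=\sum_i\mathbb E[\tilde a_i^2]\operatorname{Var}A_{vi}+\operatorname{Var}\Big(\sum_i\tilde a_i\,\mathbb EA_{vi}\Big)\\
&\le\sum_ia_i^2\operatorname{Var}A_{vi}+\nu_\ell\sum_i\mathbb E|A_{vi}|^2
\;\le\;\sum_ia_i^2\operatorname{Var}A_{vi}+\nu_\ell\|\chi'_v\|^2.
\end{aligned}$$
Unrolling this recurrence, with $\ell(v)$ the height of $v$, yields
$$\operatorname{Var}\big(\langle\chi,\varphi\rangle\mid D\big)\le\sum_v\nu_{\ell(v)}\|\psi'_v\|^2\|\chi'_v\|^2.$$

The conditional mean of $\varphi$ is $\gamma\psi$ for every $D$. The total variance is therefore the average of the conditional variance. Independent signs $\epsilon_j$ satisfy $\mathbb E|\sum_j\epsilon_jz_j|^4\le3(\sum_j|z_j|^2)^2$. By Cauchy–Schwarz, $\mathbb E[|\psi'_x|^2|\chi'_y|^2]\le3\|\chi\|^2/s^2$ for all leaves $x,y$. There are $s/2^\ell$ nodes of height $\ell$, each with $4^\ell$ ordered pairs of leaves. Hence
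$$\operatorname{Var}\langle\chi,\varphi\rangle\le\sum_{\ell\ge0}\pi^24^{-B-\ell}\cdot\frac s{2^\ell}\cdot4^\ell\cdot\frac{3\|\chi\|^2}{s^2}\le\frac{60\cdot4^{-B}}s\|\chi\|^2.$$

*Circuit.* Every operation is controlled on the leading bits of the block. Going down the tree, the real rotations at height $\ell\ge1$ form one multiplexor of size $s/2^\ell$. By Lemmas 3 and 4, their table size is at most $\sum_{\ell\ge1}(B+\ell+1)s/2^\ell=s(B+3)$.

Next we apply the leaf phases. Let $\bar\theta_v$ be the average of the rounded leaf angles below $v$. At each node of height $\ell\ge1$, apply $R((\bar\theta_{v0}-\bar\theta_{v1})/2)$, whose angle has $B+\ell$ bits. Together with one phase on the whole block, these rotations give the required diagonal matrix. Their table size is again at most $s(B+3)$.

Finally, apply the Hadamards by Fact A. Apply $D$ as a diagonal matrix of $1$-bit angles, which has table size at most $4s$. $\square$

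Set $\eta=\varepsilon/128$. To combine blocks, we give more bits of precision to the blocks that carry more weight.

**Lemma 8 (One column).** *Let $E$ be the span of the first $M$ basis states, let $e$ be one of these states, and let $\psi\in E$ be a unit vector. There is a random circuit $C$, acting as the identity on $E^\perp$, such that*
$$\mathbb E|\langle\chi,Ce\rangle|^2\le\frac{\eta^2}N\|\chi\|^2\qquad\text{for every }\chi\perp\psi.$$
*Its table size is at most $2ML+O(N)$, and its overhead is at most $N^{7/8}\mathrm{poly}(n)$.*

*Proof.* Split the $M$ basis states into full blocks and a remainder of fewer than $s$ states. Let $\psi_j$ be the part of $\psi$ in block $j$, and let $m_j=\|\psi_j\|^2$. Let $B_j$ be the least integer with
$$4^{B_j}\ge240\,\eta^{-2}(1+m_jN/s).$$
For each $j$ with $m_j>0$, take an independent circuit from Lemma 7 for $\psi_j/\|\psi_j\|$ and $B_j$. Let $\gamma^{(j)}$ be its shrinking factor.

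Using at most $N/s+s$ two-level gates within $E$, map $e$ to the following unit vector. It has amplitude $\lambda\sqrt{m_j}/\gamma^{(j)}$ on the first state of each such block $j$, it equals $\lambda\psi$ on the remainder, and it vanishes elsewhere. Here $\lambda\le1$ is the normalizing factor. Then apply the block circuits.

The result has mean $\lambda\psi$. For $\chi\perp\psi$, with part $\chi_j$ in block $j$, independence gives
$$\mathbb E|\langle\chi,Ce\rangle|^2=\operatorname{Var}\langle\chi,Ce\rangle\le\sum_j4m_j\,\frac{60\cdot4^{-B_j}}s\|\chi_j\|^2\le\frac{\eta^2}N\|\chi\|^2.$$

We have $B_j\le L+O(1)+m_jN/s$ and $\sum_jm_j\le1$. The table size is thus at most $\sum_j(2sB_j+10s)\le2ML+O(N)$. Also $B_j=O(n^2)$, so the overhead is at most $(s+N^{3/4}\cdot N/s)\,\mathrm{poly}(n)$. $\square$

This lemma already proves (2) for states. Take $M=N$ and $e=|0\rangle$, and sum over an orthonormal basis of $\psi^\perp$. For some outcome, the part of $Ce$ orthogonal to $\psi$ has norm at most $\eta$. That outcome is within $2\eta\le\varepsilon/2$ of $\psi$ up to a phase.

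### 4.4 Combining the columns without accumulating error

Each of the $N$ columns has error about $\eta$, and we need the whole matrix to have error $O(\eta)$. The next lemma is the upper-barrier argument of [2]. We include its proof because our distributions depend on earlier choices.

**Lemma 9 (Choosing the errors).** *Suppose that vectors $y_1,y_2,\ldots\in\mathbb C^d$ are chosen in turn. At each step we are offered a finitely supported distribution with $\mathbb E\,yy^*\preceq\sigma^2I$, where $\sigma>0$. It may depend on the earlier choices. We can choose each $y_k$ from the support so that*
$$\sum_{j\le k}y_jy_j^*\prec2\sigma^2(d+k)\,I.$$
*The offer at step $k$ is needed only when this bound holds for $k-1$.*

*Proof.* Scale so that $\sigma=1$. Let $A$ be the sum after $k$ steps, and let $u=2(d+k)$. We maintain $A\prec uI$ and $\Phi_u(A):=\operatorname{tr}(uI-A)^{-1}\le1/2$. Both hold for $k=0$.

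Put $K=((u+2)I-A)^{-1}$ and $\Delta=\Phi_u(A)-\Phi_{u+2}(A)$. Diagonalizing $A$ shows that $\Delta\ge2\operatorname{tr}K^2$ and $\operatorname{tr}K\le1/2$. By averaging, some offered $y$ satisfies
$$y^*K^2y/\Delta+y^*Ky\le1.$$
Then $y^*Ky<1$, so $A+yy^*\prec(u+2)I$. The Sherman–Morrison formula gives
$$\Phi_{u+2}(A+yy^*)=\Phi_{u+2}(A)+\frac{y^*K^2y}{1-y^*Ky}\le\Phi_u(A).\qquad\square$$

**Lemma 10 (All columns).** *The bounds (2) hold for unitaries when $L\le n^2$.*

*Proof.* Let $e_k=|N-k\rangle$. Then $E_k=\operatorname{span}(e_k,\dots,e_N)$ is spanned by the first $N-k+1$ basis states. We choose circuits $C_k$ and reflections $F_k$, both acting as the identity on $E_k^\perp$, such that
$$U_k=(C_1\cdots C_k)^*\,U\,F_1\cdots F_k$$
fixes $e_1,\dots,e_k$ up to phases. The reflections record the error and are not part of the circuit.

*One step.* Start with $U_0=U$. By the invariant, $\psi=U_{k-1}e_k$ lies in $E_k$. Apply Lemma 8 to $\psi$ with $e=e_k$. For each outcome $C$, write
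$$U_{k-1}^*Ce_k=e^{i\theta}(a\,e_k+\xi),\qquad a\ge0,\quad\xi\in E_{k+1},$$
and put $x=\xi/(1+a)$. Lemma 8 gives
$$\mathbb E\,xx^*\preceq\mathbb E\,\xi\xi^*\preceq(\eta^2/N)I.$$

Once an outcome $(C_k,x_k)$ is chosen, set $v_k=e_k+x_k$ and $F_k=I-2v_kv_k^*/\|v_k\|^2$. The vector $v_k$ is proportional to $e_k+(ae_k+\xi)$, a sum of two unit vectors with real inner product. Hence $F_ke_k=-(ae_k+\xi)$. It follows that $U_k=C_k^*U_{k-1}F_k$ fixes $e_k$ up to a phase, and the invariant is preserved.

*Choosing the outcome.* Let $\Xi_k$ be the $N\times N$ matrix with columns $x_1,\dots,x_k,0,\dots,0$. At step $k$, we apply Lemma 9 to
$$y=\begin{pmatrix}x\\ \Xi_{k-1}^*x\end{pmatrix}\in\mathbb C^{2N}.$$
If $\|\Xi_{k-1}\|\le1$, then $\mathbb E\,yy^*\preceq(2\eta^2/N)I$. Lemma 9 keeps $\sum_{j\le k}y_jy_j^*\prec12\eta^2I$, which in turn keeps $\|\Xi_k\|\le1$. So all $N$ steps can be completed.

The matrix with columns $y_1,\dots,y_N$ has norm at most $\rho:=4\eta$. Its upper half is $\Xi=\Xi_N$. Its lower half $\Upsilon$ is the strictly upper triangular part of $\Xi^*\Xi$. Thus $\|\Xi\|\le\rho$ and $\|\Upsilon\|\le\rho$.

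*Multiplying the reflections.* Let $V=I+\Xi$, whose columns are the $v_k$. Let $K$ be upper triangular, with $K_{kk}=\|v_k\|^2/2$ and $K_{jk}=v_j^*v_k$ for $j<k$. Then
$$F_1\cdots F_N=I-VK^{-1}V^*.$$
To check this, apply $F_N,\dots,F_1$ in turn to a vector $z$. The reflection $F_k$ subtracts $b_kv_k$, where $\tfrac12\|v_k\|^2b_k=v_k^*(z-\sum_{l>k}b_lv_l)$. These equations say that $Kb=V^*z$.

Because $\Xi$ is strictly lower triangular,
$$2K=I+\operatorname{diag}(\|x_k\|^2)+2\Xi^*+2\Upsilon.$$
So $\|2K-I\|\le5\rho$. Since $\rho\le1/128$,
$$\|F_1\cdots F_N+I\|=2\,\|V(2K)^{-1}V^*-I\|\le2\left(\frac{(1+\rho)^2}{1-5\rho}-1\right)\le16\rho=\frac\varepsilon2.$$

*The circuit.* The matrix $U_N$ is diagonal, so we build it from $N$ two-level gates. The circuit $C_1\cdots C_NU_N$ equals $UF_1\cdots F_N$, which is within $\varepsilon/2$ of $-U$. Its table size is at most
$$\sum_{M=1}^N\big(2ML+O(N)\big)=(1+o(1))N^2(L+O(1)).$$
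Its overhead is at most $N^{15/8}\mathrm{poly}(n)=o(N^2/q)$, which also bounds its number of generic gates. $\square$

Lemmas 6, 8, and 10 establish (2) in every case. With (1), they prove the upper bound of Theorem 1.

### 4.5 Lower bound constant

Naming both qubits of every CNOT would allow $2\lg q$ bits per gate, and would lose a factor of 2. We therefore count circuits only up to reordering gates on disjoint qubits.

**Lemma 11 (Counting).** *(a) Over any fixed finite set of one- and two-qubit gates, circuits with at most $m$ gates on $q$ qubits compute at most $2^q(O(q))^m$ unitaries.*

*(b) A family of circuits that approximates every target to error $\varepsilon\le1/4$ has at least $(\varepsilon/7)(3\varepsilon)^{-p'}$ members. Here $p'=N^2$ for unitaries and $p'=2N-2$ for states.*

*Proof.* (a) Put each gate in the earliest possible layer. Every gate after the first layer shares a qubit with a gate in the preceding layer. Call one such qubit its anchor. In the first layer, use any qubit of the gate as its anchor.

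The anchors of the first layer take $q$ bits to mark. Those of each later layer take one bit per qubit touched by the preceding layer, which is at most $2m$ bits in total. Given its anchor, a gate has $O(q)$ possibilities.

(b) For Hermitian $A$ with $\|A\|\le1$, let $U_A=(I+iA)(I-iA)^{-1}$. The identity
$$2i(A-A')=(I-iA)(U_A-U_{A'})(I-iA')$$
shows that $\|A-A'\|\le\|U_A-U_{A'}\|$. For states, use the map $y\mapsto(\sqrt{1-\|y\|^2},y)$ on the unit ball of $\mathbb C^{N-1}$. In both cases, the unit ball of a normed space of real dimension $p'$ maps into the targets without decreasing distances.

Multiply each circuit by each of $\lceil2\pi/\varepsilon\rceil\le7/\varepsilon$ equally spaced phases. Every target is then within $3\varepsilon/2$ of one of the results, with no freedom of phase. The parameters served by one result have diameter at most $3\varepsilon$. They therefore occupy at most a $(3\varepsilon)^{p'}$ fraction of the unit ball. $\square$

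Comparing the two parts gives
$$G\,(\lg q+O(1))\ge p'(L-\lg3)-L-q-3.$$
Since $L\ge2$ and $q\le N^{1/20}$, the right side is $(1-o(1))\,p\,(L-\lg3)$. This completes the proof of Theorem 1.

### 4.6 Counting only $T$ gates

The bounds (2) do not depend on how the lookups are built. When Clifford gates are free, we can make the lookups cheaper with the swap networks of [10].

*Proof of Theorem 2.* We modify Lemma 1. Let $k$ be a power of two with $q/10<k\le q/5$. If $2^d<k^2$, treat the ones of $g$ separately. Otherwise, view $g$ as a matrix with $k$ rows that form a single strip. Let $u_1\in\{0,1\}^k$ be the indicator of the row. Use groups of $k$ consecutive columns, and let $A_{1j}$ be the corresponding $k\times k$ submatrix of $g$. The rest of the construction is unchanged. It borrows $2k\le q/2-1$ qubits.

To add $u_1$ or $v_j$ to its register, first use $k-1$ controlled swaps to bring the addressed position to the front. Flip that qubit; for $v_j$, control the flip on $b$ and on the group being $j$. Then undo the swaps. This takes $O(k+n)=O(q)$ $T$ gates. The controlled-$Z$ gates take none.

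There are $2^d/k^2$ groups, so Lemma 1 now uses $O(2^d/q+q^5)$ $T$ gates. Lemma 2 then uses $O(M/q+N^{3/4})$. By (2), the whole circuit uses $O(pL/q)$ $T$ gates.

The lower bound is the standard count [10, 19]. Move all Clifford gates to the end of the circuit. Each $T$ gate becomes a rotation about one of at most $2\cdot4^q$ signed Pauli operators. There are $2^{O(q^2)}$ Clifford unitaries up to phase. Thus circuits with at most $m$ $T$ gates compute at most $2^{O(q^2+qm)}$ unitaries up to phase. Lemma 11(b) and $q^2=o(p)$ give $m=\Omega(pL/q)$. $\square$

## 5 Conclusion and Future Work

The counting bound for Clifford+T circuits is tight without ancillas. Asymptotically, every gate can carry $\lg n$ bits, and every real parameter needs only $\lg(1/\varepsilon)+O(1)$ bits.

Several questions remain. For fixed $\varepsilon$, Theorem 1 determines the leading constant only within a factor of $1+O(1/L)$. Our bounds are existential, and Lemma 5 in particular does not give an efficient way to find its words. The upper bound uses exact Toffoli gates, so it does not automatically extend to every finite universal gate set. Finally, the optimal $T$-count with an unlimited number of ancillas is still open.

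## References

[1] A. Barenco, C. H. Bennett, R. Cleve, D. P. DiVincenzo, N. Margolus, P. Shor, T. Sleator, J. A. Smolin, and H. Weinfurter. Elementary gates for quantum computation. *Physical Review A* 52, 1995.

[2] J. Batson, D. A. Spielman, and N. Srivastava. Twice-Ramanujan sparsifiers. *SIAM Journal on Computing* 41, 2012.

[3] V. Bergholm, J. J. Vartiainen, M. Möttönen, and M. M. Salomaa. Quantum circuits with uniformly controlled one-qubit gates. *Physical Review A* 71, 2005.

[4] E. D. Demaine, M. L. Demaine, S. Eisenstat, A. Lubiw, and A. Winslow. Algorithms for solving Rubik's Cubes. *ESA*, 2011.

[5] D. Gosset, R. Kothari, and K. Wu. Quantum state preparation with optimal T-count. *Quantum* 10, 2026. arXiv:2411.04790.

[6] L. Grover and T. Rudolph. Creating superpositions that correspond to efficiently integrable probability distributions. arXiv:quant-ph/0208112, 2002.

[7] R. Iten, R. Colbeck, I. Kukuljan, J. Home, and M. Christandl. Quantum circuits for isometries. *Physical Review A* 93, 2016.

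[8] E. Knill. Approximation by quantum circuits. arXiv:quant-ph/9508006, 1995.

[9] D. Liu, S. Zhu, W. A. de Jong, D. Fang, D. Williams-Young, and C. Yang. T-efficient unitary synthesis via block-sparse Hamiltonian simulation. arXiv:2610.18589, 2026.

[10] G. H. Low, V. Kliuchnikov, and L. Schaeffer. Trading T gates for dirty qubits in state preparation and unitary synthesis. *Quantum* 8, 2024.

[11] O. B. Lupanov. On a method of circuit synthesis. *Izvestiya VUZ, Radiofizika* 1, 1958.

[12] K. Matsumoto and K. Amano. Representation of quantum circuits with Clifford and π/8 gates. arXiv:0806.3834, 2008.

[13] M. Möttönen, J. J. Vartiainen, V. Bergholm, and M. M. Salomaa. Quantum circuits for general multiqubit gates. *Physical Review Letters* 93, 2004.

[14] J. Mrzyglocki, T. Rokicki, M. Perroni-Scharf, and E. D. Demaine. Solving large Rubik's Cubes within a factor of $2.37+o(1)$ of optimal. arXiv:2611.11018, 2026.

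[15] M. A. Nielsen and I. L. Chuang. *Quantum Computation and Quantum Information.* Cambridge University Press, 2000.

[16] O. Parzanchevski and P. Sarnak. Super-Golden-Gates for $PU(2)$. *Advances in Mathematics* 327, 2018. arXiv:1704.02106.

[17] G. Rosenthal. Efficient quantum state synthesis with one query. *SODA*, 2024. arXiv:2306.01723.

[18] R. Schreiber and C. Van Loan. A storage-efficient WY representation for products of Householder transformations. *SIAM Journal on Scientific and Statistical Computing* 10, 1989.

[19] X. Tan. Unitary synthesis with fewer T gates. arXiv:2509.25702, 2025.

[20] S. Yamazaki and S. Akibue. Multi-qubit controlled gate with optimal T-count. Preprint, 2026.

[21] P. Yuan, S. Zhang, and W. Zi. Quantum circuit for general unitary: improved T-count via block flattening and dilation. arXiv:2608.17846, 2026.

[22] D. V. Zakablukov. On asymptotic gate complexity and depth of reversible circuits without additional memory. arXiv:1504.06876, 2015.
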